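\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\scshape Theorem}[section]
\newtheorem{proposition}[theorem]{\scshape Proposition}
\newtheorem{lemma}[theorem]{\scshape Lemma}
\newtheorem{corollary}[theorem]{\scshape Corollary}
\newtheorem{conjecture}[theorem]{\scshape Conjecture}
\numberwithin{equation}{section}

\newcommand{\pf}{\mathsf{pf}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\h}{\mathsf{h}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Symmetric domino tilings and the Neumann free field]{Symmetric domino tilings of the Aztec diamond and the Gaussian free field with a Neumann boundary}
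\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the large-scale fluctuations of random domino tilings of the Aztec diamond that are symmetric about the vertical diagonal. We work with a one-parameter family of distributions that contains the uniform distributions on diagonally symmetric, off-diagonally symmetric and nearly off-diagonally symmetric tilings. No product formula is known for any of these classes. We prove that the centered height function converges to the Gaussian free field on half of the arctic disc, with Dirichlet boundary condition on the arctic circle and Neumann boundary condition on the axis of symmetry. The limit depends neither on the parameter nor on the parity of the order.

We also show that the mean height, averaged along a vertical line, differs from that of an unrestricted tiling by a convergent quantity. The proofs rest on an exact formula for the Pfaffian correlation kernel in terms of one sequence of orthogonal polynomials on $[-1,1]$.
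\end{abstract}

\maketitle

\section{Introduction and statement of results}

The \textit{Aztec diamond} $AD(n)$ consists of the unit squares of the square lattice that lie in the region $\{(p,q):|p|+|q|\le n+1\}$. Elkies, Kuperberg, Larsen and Propp \cite{ELKP} showed that it has $2^{n(n+1)/2}$ domino tilings. The appearance of a uniformly random tiling is well understood. It is frozen outside the inscribed circle \cite{JPS}, its height function has a deterministic limit shape \cite{CEP}, and the fluctuations around that shape are described by a Gaussian free field with Dirichlet boundary condition \cite{CJY,BG}.

Much less is known about tilings that are symmetric about the vertical diagonal. Their number does not appear to have a product formula \cite{Ciucu97}. Motivated by a class of alternating sign matrices of Kuperberg \cite{Kup02}, Lee introduced two subclasses, the \textit{off-diagonally symmetric} tilings \cite{Lee23} and the \textit{nearly off-diagonally symmetric} tilings \cite{Lee24}, and counted both by Pfaffians. These Pfaffians have large prime factors as well. For the corresponding matrices, see \cite{BFK,Kum}.

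Lee conjectured that, on the exponential scale, the size of each subclass is the square root of the number of all tilings \cite[Conjecture 5.2]{Lee24}. This suggests that a symmetric tiling looks like half of an ordinary one. In this paper we find out how far that picture is correct.
\begin{enumerate}
\item It fails for the fluctuations (Section~\ref{sec.fluct}). Our main result, Theorem~\ref{thm.main}, shows that they converge to a Gaussian free field with a Neumann condition on the axis. The axis therefore changes the covariance everywhere in the disordered region.
\item It holds for the mean (Section~\ref{sec.mean}). Theorem~\ref{thm.mean} shows that the averaged mean heights in the symmetric and unrestricted models differ by a bounded amount.
\end{enumerate}

\subsection{Random symmetric tilings and their height function}\label{sec.model}

The vertical diagonal, which we call the \textit{axis}, is covered by $n$ stacked $2\times2$ squares, called \textit{cells}. The \textit{value} of a cell is the number of dominoes contained in it, minus one. For a symmetric tiling $\mathcal T$, let $\mathsf N(\mathcal T)$ be the number of cells with non-zero value. This number has the parity of $n$. The tiling is off-diagonally symmetric if $\mathsf N=0$, and nearly off-diagonally symmetric if $\mathsf N=1$.

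Fix $s\ge0$, and let $\mathbb P_{n,s}$ be the probability measure on symmetric tilings of $AD(n)$ with
\begin{equation}\label{eq.measure}
\mathbb P_{n,s}(\mathcal T)\ \text{ proportional to }\ s^{2\lfloor \mathsf N(\mathcal T)/2\rfloor},\qquad 0^0=1.
\end{equation}
The tiling by horizontal dominoes has $\mathsf N\le1$, so the total weight is positive. For $s=1$ we get the uniform measure on all symmetric tilings. For $s=0$ we get the uniform measure on off-diagonally symmetric tilings if $n$ is even, and on nearly off-diagonally symmetric tilings if $n$ is odd. We write $\E$ for expectation under $\mathbb P_{n,s}$.

Number the rows of $AD(n)$ by $j=0,\dots,2n-1$ from the bottom. For $0\le d<n$, let \textit{column $d$} be the column of squares whose right side lies on the vertical line with abscissa $-d$. It occupies the rows $d\le j<2n-d$. For these rows put $\eta_{d,j}=1$ in the following two cases, and $\eta_{d,j}=0$ otherwise:
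\begin{itemize}
\item $j+d$ is even, and a domino crosses the line in row $j$;
\item $j+d$ is odd, and no domino crosses the line in row $j$.
\end{itemize}
If $\eta_{d,j}=1$, we say that there is a \textit{particle} at $(d,j)$. The particles are the places where the non-intersecting Delannoy paths of \cite{Lee23,Lee24} cross the line. The \textit{height function} and its averages against a polynomial $\phi$ are
\[
\h(d,Y)=\#\{j\ge d:\ \eta_{d,j}=1,\ j-n+\tfrac12>nY\},\qquad \h(d;\phi)=\int_{-1}^1\h(d,Y)\phi(Y)\,dY .
\]
Up to a deterministic term and a factor $\pm4$, this is Thurston's height function.

\subsection{Fluctuations of the height function}\label{sec.fluct}

After rescaling by $n$, the left half of the arctic disc is $\mathcal L=\{(X,Y):X<0,\ X^2+Y^2<\frac12\}$. The map
\begin{equation}\label{eq.xi}
\xi(X,Y)=\frac{\sqrt2\,Y+\ii\sqrt{1-2X^2-2Y^2}}{1-\sqrt2\,X}
\end{equation}
sends $\mathcal L$ onto the upper half of the unit disc. It takes the arctic arc to the real diameter and the axis to the upper semicircle. The Green function of this half-disc, with Dirichlet condition on the diameter and Neumann condition on the semicircle, is
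\begin{equation}\label{eq.green}
\mathcal G(\xi,\zeta)=\frac1{2\pi}\log\left|\frac{\xi-\bar\zeta}{\xi-\zeta}\right|+\frac1{2\pi}\log\left|\frac{1-\xi\zeta}{1-\xi\bar\zeta}\right| .
\end{equation}
The Gaussian free field with these boundary conditions is the centered Gaussian field with covariance $\mathcal G$.

\begin{theorem}\label{thm.main}
Fix $s\ge0$ and real polynomials $\phi_1,\dots,\phi_M$. Let $d_1,\dots,d_M$ be integers depending on $n$, with $d_b/n\to\delta_b\in(0,1/\sqrt2)$. As $n\to\infty$, the random variables
\[
\sqrt\pi\,\bigl(\h(d_b;\phi_b)-\E\,\h(d_b;\phi_b)\bigr),\qquad b=1,\dots,M,
\]
converge jointly, in moments and in distribution, to centered Gaussian variables with covariances
\begin{equation}\label{eq.cov}
\iint \phi_b(Y)\,\phi_c(Y')\;\mathcal G\bigl(\xi(-\delta_b,Y),\xi(-\delta_c,Y')\bigr)\,dY\,dY' .
\end{equation}
The integration is over all $Y,Y'$ such that $(-\delta_b,Y)$ and $(-\delta_c,Y')$ lie in $\mathcal L$.
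\end{theorem}

The numbers $\delta_b$ may coincide, and they may be arbitrarily small. The axis itself is not covered. We also obtain two-dimensional averages.

\begin{corollary}\label{cor.2d}
Let $\Phi(X,Y)$ be a real polynomial in $Y$ whose coefficients are continuous functions of $X$ with compact support in $(-1/\sqrt2,0)$. Then
\[
\sqrt\pi\iint_{[-1,0]\times[-1,1]}\Phi(X,Y)\bigl(\h(\lfloor -nX\rfloor,Y)-\E\,\h(\lfloor -nX\rfloor,Y)\bigr)\,dX\,dY
\]
converges in distribution to a centered Gaussian variable with variance $\int_{\mathcal L}\int_{\mathcal L}\Phi(P)\Phi(P')\,\mathcal G(\xi(P),\xi(P'))\,dP\,dP'$.
\end{corollary}

The first term of \eqref{eq.green} is the covariance for unrestricted tilings. The second is the same expression with one point replaced by its mirror image, because $\xi(-X,Y)=1/\overline{\xi(X,Y)}$. Thus the limit is distributed as the sum of the unrestricted field and its reflection, divided by $\sqrt2$. For example, the variance of $\h(d;1)$ tends to $(1-\sqrt2\delta)/4$, while the first term alone would give $(1-2\delta^2)/8$. As $\delta\to0$ the variance doubles.

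We now compare Theorem~\ref{thm.main} with earlier work. The Gaussian free field was first obtained from domino tilings by Kenyon \cite{Ken}, and polynomial test functions along lines are used as in \cite{BG,Duits}. Half of a symmetric tiling is a dimer configuration with a free boundary. Such configurations are Pfaffian rather than determinantal \cite{Stem,GJL}, and Ciucu and Krattenthaler \cite{CK} found a method of images for a gap near a free boundary.

The closest result is due to Berestycki, Lis and Qian \cite{BLQ}. They obtained the Neumann free field for dimers on the half-plane, where the mean slope is zero and there is no frozen region. Free boundaries have also been studied for Pfaffian and free boundary Schur processes \cite{BR,BBNV}, including their height fluctuations \cite{Li}. Those models have product formulas for their partition functions, and the free boundary is parallel to the slices of the Schur process. Here the slices are parallel to the sides of the diamond and meet the axis at $45$ degrees, so these results do not apply. To our knowledge, the height fluctuations were not known for any of the measures \eqref{eq.measure}.

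\subsection{The mean of the height function}\label{sec.mean}

Let $\E^\circ$ denote expectation for a uniformly random tiling of $AD(n)$, with no symmetry imposed.

\begin{theorem}\label{thm.mean}
Fix $s\ge0$ and a polynomial $\phi$, and let $d/n\to\delta\in(0,1/\sqrt2)$. Then $\E\,\h(d;\phi)-\E^\circ\,\h(d;\phi)$ converges to a finite limit.
\end{theorem}

The limit is given in \eqref{eq.meanlimit}. Since $\h(d,Y)$ is monotone in $Y$, Theorems~\ref{thm.main} and \ref{thm.mean} imply that $\h/n$ has the limit shape of \cite{CEP} on these lines.

The main difficulty is to invert the skew-symmetric matrix whose Pfaffian counts the tilings. We reduce this to the Pad\'e approximation of one Stieltjes function. The reduction was suggested by the Pfaffian identities of \cite{Sund,IOTZ}, and the matrix $\Theta$ below plays the role of the Wiener--Hopf factors of \cite{BD}. The proofs do not use these results. The only non-elementary analytic input is Szeg\H{o}'s theorem on orthogonal polynomials.

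Section~\ref{sec.pre} expresses the correlations of the particles as Pfaffians. Section~\ref{sec.kernel} computes the entries of these Pfaffians exactly and finds their limit (Proposition~\ref{prop.kernel}). Section~\ref{sec.moments} proves Theorem~\ref{thm.main}, Corollary~\ref{cor.2d} and Theorem~\ref{thm.mean}. Section~\ref{sec.open} states some open problems.

\section{Preliminaries}\label{sec.pre}

We describe the paths by transfer operators (Section~\ref{sec.paths}), derive a Pfaffian formula for their correlations (Section~\ref{sec.wick}), and pass to generating functions (Section~\ref{sec.gf}).

\subsection{The method of non-intersecting lattice paths}\label{sec.paths}

For $0\le d\le n$, extend the definition of the particles by putting $\eta_{d,j}=1$ for $0\le j<d$ and $\eta_{d,j}=0$ for $j\ge2n-d$. Each line then carries $n$ particles, and on the line $d=n$ they occupy the rows $0,\dots,n-1$.

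Color the square in column $d$ and row $j$ black if $j+d$ is even, and white otherwise. Follow the particles across column $d$ from left to right. A particle entering a white square stays in its row. A particle entering a black square stays in its row if that square is matched to its right neighbor. Otherwise it moves one row up or down along a vertical domino. This describes the tilings of the column bijectively, and particles cannot overtake each other.

Let $\mathcal H$ be the complex vector space with basis $e_0,e_1,\dots$, and define
\[
T_de_j=\begin{cases}e_d+e_{d+1},&j=d,\\ e_{j-1}+e_j+e_{j+1},&j>d\text{ and }j+d\text{ even},\\ e_j,&\text{otherwise.}\end{cases}
\]
Then the action of $T_d$ on the exterior algebra $\bigwedge\mathcal H$ is the transfer matrix of column $d$. Since $(T_d-1)^2=0$, the operator $T_d$ is invertible. Put
\[
v_j=T_0T_1\cdots T_je_j,\qquad \Omega_n=v_0\wedge\dots\wedge v_{n-1},\qquad V_n=\operatorname{span}(v_0,\dots,v_{n-1}).
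\]
For $I=\{i_1<\dots<i_n\}$, the coefficient of $e_I=e_{i_1}\wedge\dots\wedge e_{i_n}$ in $\Omega_n$ counts the symmetric tilings whose particles on the axis occupy the rows $I$.

A cell in rows $2\ell,2\ell+1$ has value $0$ exactly when one of its two rows, but not both, contains a domino crossing the axis. So $\mathsf N$ is the number of pairs $\{2\ell,2\ell+1\}$ that meet $I$ in exactly one element, as observed in \cite{Lee23}.

\subsection{A Pfaffian formula for the correlations}\label{sec.wick}

Define a skew-symmetric form $J$ on $\mathcal H$ as follows. For $i<j$, put $J(e_i,e_j)=1$ if $\{i,j\}=\{2\ell,2\ell+1\}$ for some $\ell$, and $J(e_i,e_j)=s^2$ otherwise. Let $\mathcal B$ be the linear functional on $\bigwedge\mathcal H$ that vanishes in odd degree and satisfies
\[
\mathcal B(w_1\wedge\dots\wedge w_{2m})=\pf[J(w_b,w_c)].
\]

For a vector $w$, let $\psi^*(w)$ be exterior multiplication by $w$ on the left. For a linear functional $\chi$ on $\mathcal H$, let $\psi(\chi)$ be contraction with $\chi$. We call linear combinations of these operators \textit{fields}. They satisfy $\psi^*(w)\psi(\chi)+\psi(\chi)\psi^*(w)=\chi(w)$, and two operators of the same type anticommute. Expanding a Pfaffian along its first row gives
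\begin{equation}\label{eq.bra}
\mathcal B\circ\psi^*(w)=\mathcal B\circ\psi(J(w,\cdot)).
\end{equation}

Let $\Sigma$ be the functional with $\Sigma(e_j)=1$ for all $j$. For an operator $O$, define
\[
\la O\ra_n=\frac{\mathcal B(O\Omega_n)}{\mathcal B(\Omega_n)}\quad(n\text{ even}),\qquad
\la O\ra_n=\frac{\mathcal B(\psi(\Sigma)O\Omega_n)}{\mathcal B(\psi(\Sigma)\Omega_n)}\quad(n\text{ odd}).
\]
In particular,
\begin{equation}\label{eq.oddeven}
\la O\ra_{2m+1}=\frac{\la\psi(\Sigma)\,O\,\psi^*(v_{2m})\ra_{2m}}{\la\psi(\Sigma)\,\psi^*(v_{2m})\ra_{2m}} .
\end{equation}
Finally, with $e_j^*$ the dual basis, put
\[
\psi^*_{d,j}=\psi^*(T_0\cdots T_{d-1}e_j),\qquad \psi_{d,j}=\psi\bigl(e_j^*(T_0\cdots T_{d-1})^{-1}\bigr).
\]

\begin{lemma}\label{lem.wick}
The denominators above are positive, and the following hold.
\begin{enumerate}
\item If $d_1\le\dots\le d_M<n$, then $\E\prod_b\eta_{d_b,j_b}=\la\psi^*_{d_1,j_1}\psi_{d_1,j_1}\cdots\psi^*_{d_M,j_M}\psi_{d_M,j_M}\ra_n$.
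\item (Wick's formula.) For any fields, $\la A_1\cdots A_{2M}\ra_n=\pf[\la A_bA_c\ra_n]_{b<c}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $|I|$ is even. If $I$ contains $2\ell$ and $2\ell+1$, the corresponding rows of $J$ agree outside these two columns, so deleting the pair does not change the Pfaffian. If $I$ contains no such pair, the Pfaffian is $s^{|I|}$. Hence $\mathcal B(e_I)=s^{\mathsf N}$.

If $|I|$ is odd, expand $\mathcal B(\psi(\Sigma)e_I)$ as an alternating sum over the deleted element. The two terms coming from a complete pair cancel. The remaining $\mathsf N$ terms equal $\pm s^{\mathsf N-1}$, with alternating signs that begin and end with $+$. In both cases we get the weight \eqref{eq.measure}, so the denominators are positive. Part (1) follows by inserting the projections $\psi^*(e_j)\psi(e_j^*)$ between the transfer matrices.

For (2), first let $n$ be even. Then $J$ is non-degenerate on $V_n$, because $\mathcal B(\Omega_n)\ne0$. Given $\chi$, choose $v\in V_n$ such that $\chi-J(v,\cdot)$ vanishes on $V_n$. Both $\psi(\chi-J(v,\cdot))$ and $\psi^*(v)$ annihilate $\Omega_n$. Together with \eqref{eq.bra}, this shows that $A_1=A'+A''$, where $\mathcal B\circ A'=0$ and $A''\Omega_n=0$. Moving $A''$ to the right gives the expansion of the Pfaffian along its first row, and (2) follows by induction.

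For odd $n$, apply the even case to \eqref{eq.oddeven} and take the Schur complement of the two additional rows and columns.
\end{proof}

\subsection{Generating functions}\label{sec.gf}

Let $\D$ be the open unit disc and $a=\sqrt2-1$, so that $1-a^2=2a$. We use the following functions of $\xi\in\D$:
\[
x=\frac{\xi-a}{1+a\xi},\qquad y=\frac{\xi+a}{1-a\xi}=\frac{1+x}{1-x},\qquad \omega=xy=\frac{\xi^2-a^2}{1-a^2\xi^2},\qquad u=\frac{\xi-a}{1-a\xi}.
\]
The map $\omega:\D\to\D$ is a double cover that identifies $\xi$ with $-\xi$. We have $u(\xi)u(-\xi)=-\omega(\xi)$ and
\begin{equation}\label{eq.omega}
\omega(\xi)-\omega(\zeta)=\frac{(1-a^4)(\xi^2-\zeta^2)}{(1-a^2\xi^2)(1-a^2\zeta^2)},\qquad
1-\omega(\xi)\omega(\zeta)=\frac{(1-a^4)(1-\xi^2\zeta^2)}{(1-a^2\xi^2)(1-a^2\zeta^2)} .
\end{equation}
A \textit{standard contour} is a curve $|\omega|=r$ with $a^2<r<1$. It is a Jordan curve surrounding $0$ and $\pm a$. All contours are positively oriented, the symbol $\oint$ includes the factor $1/(2\pi\ii)$, and $\partial=d/d\xi$. A holomorphic function is \textit{divisible by $x^k$} if it vanishes to order at least $k$ at $\xi=a$.

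For $\ell\in\mathbb Z$ put $W_{2\ell}=\omega^\ell$ and $W_{2\ell+1}=\omega^\ell y$. A function $g$ that is holomorphic between two standard contours can be written uniquely as
\begin{equation}\label{eq.split}
g=g_0(\omega)+y\,g_1(\omega),\qquad g_1=\frac{g(\xi)-g(-\xi)}{y(\xi)-y(-\xi)} .
\end{equation}
It therefore has a unique expansion in the $W_i$, $i\in\mathbb Z$. If $g$ is also holomorphic inside, only $i\ge0$ occurs.

We identify a functional $\chi$ whose values $\chi(e_j)$ are bounded with the holomorphic function $\chi(\xi)=\sum_{j\ge0}\chi(e_j)W_j(\xi)$. Similarly, inside $\la\cdot\ra_n$ we use the generating series $\psi^*(\xi)=\sum_{j\ge0}W_j(\xi)\psi^*(e_j)$. Write $A\wedge B=A_1B_2-A_2B_1$ for $A,B\in\mathbb C^2$.

\begin{lemma}\label{lem.gf}
\begin{enumerate}
\item Put $W_{d,j}=x^j$ for $j<d$ and $W_{d,j}=x^dW_{j-d}$ for $j\ge d$. Then $\psi_{d,j}=\psi(W_{d,j})$ and $\psi^*(\xi)=\sum_jW_{d,j}(\xi)\psi^*_{d,j}$.
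\item The number $\chi(v_r)$ is the coefficient of $x^r$ in the Taylor expansion of $\chi$ in powers of $x$.
\item We have
\begin{equation}\label{eq.J}
\mathsf J(\xi,\zeta):=\sum_{i,j}J(e_i,e_j)W_i(\xi)W_j(\zeta)=\frac{G(\xi)\wedge G(\zeta)}{1-\omega(\xi)\omega(\zeta)},
\end{equation}
where
\[
G=\frac{\sqrt2}{1-x}\binom{1}{\varphi},\qquad \varphi=x+\frac{2s^2\omega}{1-\omega}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
The identity $y=1+x+xy$ shows that $T_d$ maps the sequence $(W_{d+1,j})_j$ to $(W_{d,j})_j$. This gives (1). For $d>r$ we have $v_r=T_0\cdots T_{d-1}e_r$, so $\chi(v_r)$ is the coefficient of $W_{d,r}=x^r$ in $\chi$. This gives (2).

For (3), write $\omega',y'$ for the values at $\zeta$. Summing the geometric series gives
\[
\mathsf J(\xi,\zeta)=\frac{1}{1-\omega\omega'}\left(y'-y+s^2(1+y)(1+y')\Bigl(\frac{\omega'}{1-\omega'}-\frac{\omega}{1-\omega}\Bigr)\right),
\]
and it remains to use $1+y=2/(1-x)$.
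\end{proof}

For $s=0$, the Taylor coefficients of \eqref{eq.J} in $x(\xi)$ and $x(\zeta)$ form the matrix $A$ of \cite{Lee23,Lee24}.

\section{The correlation kernel}\label{sec.kernel}

Put
\[
k(z,z')=\frac{z'-z}{1-zz'} .
\]
We will use Schur's identity $\pf[k(z_b,z_c)]=\prod_{b<c}k(z_b,z_c)$; see \cite[Proposition 2.3]{Stem}. The following intermediate result is the key to both theorems.

\begin{proposition}\label{prop.kernel}
Fix $s\ge0$. For each $n\ge2$ there are meromorphic functions $K_{11},K_{12},K_{22}$ on $\D^2$ with the following properties.
\begin{enumerate}
\item (Representation.) With integrals over standard contours,
\begin{align*}
\la\psi^*(\xi)\psi^*(\zeta)\ra_n&=K_{11}(\xi,\zeta),\\
\la\psi^*(\xi)\psi(\chi)\ra_n&=\oint_{|\omega(\zeta)|<|\omega(\xi)|}K_{12}(\xi,\zeta)\chi(\zeta)\,d\zeta,\\
\la\psi(\chi)\psi^*(\xi)\ra_n&=-\oint_{|\omega(\zeta)|>|\omega(\xi)|}K_{12}(\xi,\zeta)\chi(\zeta)\,d\zeta,\\
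\la\psi(\chi)\psi(\chi')\ra_n&=\oint\!\!\oint K_{22}(\xi,\zeta)\chi(\xi)\chi'(\zeta)\,d\xi\,d\zeta .
\end{align*}
\item (Regularity.) Put
\[
\widehat K_{11}=\frac{K_{11}(\xi,\zeta)}{u(\xi)^nu(\zeta)^n},\qquad \widehat K_{12}=\frac{u(\zeta)^n}{u(\xi)^n}K_{12}(\xi,\zeta),\qquad \widehat K_{22}=u(\xi)^nu(\zeta)^nK_{22}(\xi,\zeta).
\]
Then $\widehat K_{11}$, $\widehat K_{12}-(\xi-\zeta)^{-1}$ and $\widehat K_{22}$ are holomorphic on $\D^2$.
\item (Limit.) These three holomorphic functions converge locally uniformly as $n\to\infty$. There are holomorphic functions $\Lambda,\widetilde\Lambda$ on $\D$, with $\Lambda\widetilde\Lambda=(1-\xi^2)^{-1}$, such that
\begin{gather*}
\widehat K_{11}\to\Lambda(\xi)\Lambda(\zeta)\,k(\xi,\zeta),\qquad
\widehat K_{12}\to-\Lambda(\xi)\widetilde\Lambda(\zeta)\,k(\xi,1/\zeta),\\
\widehat K_{22}\to\widetilde\Lambda(\xi)\widetilde\Lambda(\zeta)\,k(1/\xi,1/\zeta).
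\end{gather*}
\end{enumerate}
\end{proposition}

The function $k$ is familiar from Pfaffian Schur processes \cite{BR,BBNV}. In our model it appears only in the limit. We introduce the orthogonal polynomials in Section~\ref{sec.op}, prove the proposition for even $n$ in Sections~\ref{sec.exact} and \ref{sec.limit}, and treat odd $n$ in Section~\ref{sec.odd}.

\subsection{Orthogonal polynomials}\label{sec.op}

Define
\[
\varrho=\frac{u^2}{\omega}=\frac{\xi^2+2\xi-1}{1+2\xi-\xi^2},\qquad \tau=\frac{\varrho+\varrho^{-1}}2=\frac{(1+\omega)^2}{4\omega}.
\]
We have $\varrho(-\xi)=1/\varrho(\xi)$ and
\begin{equation}\label{eq.rho}
1-|\varrho|^2=\frac{8(1-|\xi|^2)\Re\xi}{|1+2\xi-\xi^2|^2}.
\end{equation}
Writing $\varrho=(1-\sigma)/(1+\sigma)$ with $\sigma=(\xi^{-1}-\xi)/2$, we see that $\varrho$ maps the half-disc $\D_+=\{\xi\in\D:\Re\xi>0\}$ conformally onto $\D$. Hence $\tau$ maps $\D_+$ onto the complement of $[-1,1]$ in the Riemann sphere, with $\tau(a)=\infty$.

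\begin{lemma}\label{lem.mu}
There is a finite positive measure $d\mu=\mu'(t)\,dt$ on $[-1,1]$, with $\mu'(t)\ge c\sqrt{1-t^2}$ for some $c>0$, such that
\[
\varphi=\int\frac{d\mu(t)}{\tau-t}\quad\text{on }\D_+.
\]
\end{lemma}

\begin{proof}
As a function of $\tau$, the function $x$ is bounded, continuous up to each side of the cut, and zero at infinity. The upper half $\tau$-plane corresponds to $\Im\xi<0$, and
\[
\Im x=\frac{(1+a^2)\Im\xi}{|1+a\xi|^2}.
\]
By Cauchy's formula, $x$ is the Stieltjes transform of the positive density $|\Im x|/\pi$. On the boundary of $\D_+$ we have $\sqrt{1-\tau^2}=|\Im\varrho|\le C|\Im\xi|$, which gives the lower bound. The other term of $\varphi$ contributes a non-negative density, since
\[
\frac{2\omega}{1-\omega}=\sqrt{\frac{\tau}{\tau-1}}-1=\frac1\pi\int_0^1\sqrt{\frac t{1-t}}\,\frac{dt}{\tau-t}.\qedhere
\]
\end{proof}

Let $p_j$ be the orthonormal polynomials of $\mu$, with recurrence
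\[
tp_j=\gamma_{j+1}p_{j+1}+\beta_jp_j+\gamma_jp_{j-1},\qquad\gamma_j>0.
\]
Let $p_j^{(1)}(\tau)=\int\frac{p_j(\tau)-p_j(t)}{\tau-t}\,d\mu(t)$ be the associated polynomials. The recurrence gives
\begin{equation}\label{eq.wronski}
\gamma_j\bigl(p_{j-1}p_j^{(1)}-p_jp_{j-1}^{(1)}\bigr)=1 .
\end{equation}
The function $q_j=p_j(\tau)\varphi-p_j^{(1)}(\tau)$ is meromorphic on all of $\D$, with a pole of order at most $j$ at $-a$ and no other pole. On $\D_+$ it equals $\int p_j(t)(\tau-t)^{-1}d\mu(t)$, so by orthogonality it is divisible by $x^{j+1}$.

By Lemma~\ref{lem.mu}, the Szeg\H{o} condition $\int\log\mu'(t)\,(1-t^2)^{-1/2}dt>-\infty$ holds. We use Szeg\H{o}'s theorem \cite[Theorems 12.1.2 and 12.7.1]{Sze} in the following form. Under this condition, $\varrho^jp_j\bigl((\varrho+\varrho^{-1})/2\bigr)$ converges locally uniformly in $|\varrho|<1$ to a function without zeros. Moreover $\gamma_j\to\frac12$ and $\beta_j\to0$.

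\begin{lemma}\label{lem.szego}
The functions $g_j=\varrho^{-j}q_j$ are holomorphic on $\D$, vanish at $a$, and converge locally uniformly on $\D$. Furthermore, $p_{j-1}(1)/p_j(1)\to1$.
\end{lemma}

\begin{proof}
In $\D$, the function $\varrho$ has a simple zero at $a$, a simple pole at $-a$, and no other zero or pole. This gives the first two claims.

Let $\mathsf T_l,\mathsf U_l$ be the Chebyshev polynomials, and let $\xi\in\D_+$. In the expansion
\[
\frac1{\tau-t}=\frac{2\varrho}{1-\varrho^2}\Bigl(1+2\sum_{l\ge1}\varrho^l\mathsf T_l(t)\Bigr),
\]
the terms with $l<j$ are orthogonal to $p_j$. Hence $|g_j|\le C(1-|\varrho|)^{-2}$.

Since $\mu'\ge c\sqrt{1-t^2}$, the coefficients of $p_j$ in the basis $\mathsf U_l$ are uniformly bounded. Also $|\varrho^l\mathsf U_l(\tau)|\le(1-|\varrho|)^{-1}$. Hence $|\varrho^jp_j(\tau)|\le C(1-|\varrho|)^{-2}$. The other half of the disc is described by
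\begin{equation}\label{eq.left}
g_j(-\xi)=\varrho^{2j}g_j(\xi)+\varrho^jp_j(\tau)\bigl(x(-\xi)-x(\xi)\bigr),\qquad\xi\in\D_+ .
\end{equation}

By \eqref{eq.rho}, it follows that $|g_j|\le C_r|\Re\xi|^{-2}$ on each circle $|\xi|=r<1$. On that circle $|\xi^2+r^2|=2r|\Re\xi|$. The maximum principle applied to $(\xi^2+r^2)^2g_j$ now shows that the $g_j$ are locally uniformly bounded on $\D$. By \eqref{eq.left} and Szeg\H{o}'s theorem they converge for $\Re\xi<0$. By Vitali's theorem they converge on $\D$.

Finally, put $t_j=p_{j-1}(1)/p_j(1)>0$. The recurrence gives $\gamma_jt_j+\gamma_{j+1}/t_{j+1}=1-\beta_j$. So $t_j$ and $1/t_j$ are bounded, and $t_j+1/t_{j+1}\to2$. Thus both $L=\limsup t_j$ and $L=\liminf t_j$ satisfy $L+1/L\le2$, which forces $L=1$.
\end{proof}

\subsection{An exact formula for even order}\label{sec.exact}

Let $n=2m\ge2$, and define
\[
\Theta(w)=\sqrt{\gamma_m}\;w^m\begin{pmatrix}-p^{(1)}_{m-1}(\tau)&p_{m-1}(\tau)\\-p_m^{(1)}(\tau)&p_m(\tau)\end{pmatrix},\qquad\tau=\frac{(1+w)^2}{4w}.
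\]
This matrix is a polynomial in $w$. By \eqref{eq.wronski} and the invariance of $\tau$ under $w\mapsto1/w$,
\begin{equation}\label{eq.theta}
\det\Theta(w)=w^n,\qquad\Theta(1/w)=w^{-n}\Theta(w).
\end{equation}
Define two vector-valued functions by
\begin{equation}\label{eq.R}
R=\Theta(\omega)G=\frac{\sqrt{2\gamma_m}}{1-x}\,\omega^m\binom{q_{m-1}}{q_m},\qquad
\widetilde R(\xi)=-\frac{1-a^2}{1-a^2\xi^2}\,\frac{R(-\xi)}{\omega(\xi)^n}.
\end{equation}
Then $R$ is holomorphic and divisible by $x^n$. So $u^{-n}R$ and $u^n\widetilde R$ are holomorphic on $\D$. A direct computation gives
\[
G(\xi)\wedge G(-\xi)=x(-\xi)-x(\xi)=-\frac{2(1+a^2)\xi}{1-a^2\xi^2},
\]
and therefore
\begin{equation}\label{eq.RR}
R(\xi)\wedge\widetilde R(\xi)=\partial\omega(\xi).
\end{equation}
The kernels are
\begin{equation}\label{eq.K}
K_{11}=\frac{R(\xi)\wedge R(\zeta)}{1-\omega(\xi)\omega(\zeta)},\qquad
K_{12}=\frac{R(\xi)\wedge\widetilde R(\zeta)}{\omega(\xi)-\omega(\zeta)},\qquad
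K_{22}=-\frac{\widetilde R(\xi)\wedge\widetilde R(\zeta)}{1-\omega(\xi)\omega(\zeta)} .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop.kernel} (1) and (2) for even $n$]
The numerator of $K_{12}$ vanishes at $\zeta=-\xi$. Together with \eqref{eq.omega} and \eqref{eq.RR}, this proves (2).

For (1), we first record how to integrate over the double cover. By \eqref{eq.RR},
\[
\widetilde R(\xi)\,d\xi=\frac{R(-\xi)}{R(\xi)\wedge R(-\xi)}\,d\omega .
\]
For $\mathbf c\in\mathbb C^2$, Cramer's rule gives
\[
G(\xi)\,(\mathbf c\wedge G(-\xi))-G(-\xi)\,(\mathbf c\wedge G(\xi))=(G(\xi)\wedge G(-\xi))\,\mathbf c .
\]
Adding the contributions of $\xi$ and $-\xi$, and using \eqref{eq.theta}, we obtain for any continuous function $F$
\begin{equation}\label{eq.push}
\oint_{|\omega|=r}(\mathbf c\wedge G)\,\widetilde R\,F(\omega)\,d\xi=-\oint_{|w|=r}\Theta(1/w)\mathbf c\;F(w)\,dw .
\end{equation}

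Let $\kappa(\chi,\chi')$ be the double integral in the last formula of (1). By (2) and Lemma~\ref{lem.gf}, it depends only on the restrictions of $\chi$ and $\chi'$ to $V_n$. For $a^2<|w_0|\le1$ put
\[
\chi_{\mathbf c,w_0}=\frac{\mathbf c\wedge G}{1-w_0\omega}.
\]
Using \eqref{eq.push} and substituting $w\mapsto1/w$, we find
\[
\oint\chi_{\mathbf c,w_0}(\xi)K_{22}(\xi,\zeta)\,d\xi=\frac{\bigl(\Theta(w_0)\mathbf c-\Theta(\omega(\zeta))\mathbf c\bigr)\wedge\widetilde R(\zeta)}{w_0-\omega(\zeta)} .
\]
The function $\Theta(\omega)\mathbf c\wedge\widetilde R$ is holomorphic on $\D$, because $\det\Theta(\omega)=\omega^n$. Hence
\begin{equation}\label{eq.kappa}
\kappa(\chi_{\mathbf c,w_0},\chi)=\oint_{|\omega(\zeta)|<|w_0|}\frac{\Theta(w_0)\mathbf c\wedge\widetilde R(\zeta)}{w_0-\omega(\zeta)}\,\chi(\zeta)\,d\zeta .
\end{equation}
The choice $\mathbf c=G(\xi)$, $w_0=\omega(\xi)$ gives $\chi_{\mathbf c,w_0}=\mathsf J(\xi,\cdot)$. Thus
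\begin{equation}\label{eq.kappaJ}
\kappa(\mathsf J(\xi,\cdot),\chi)=\oint_{|\omega(\zeta)|<|\omega(\xi)|}K_{12}\,\chi\,d\zeta=\chi(\xi)+\oint_{|\omega(\zeta)|>|\omega(\xi)|}K_{12}\,\chi\,d\zeta .
\end{equation}
The last integral is holomorphic in $\xi$ inside its contour and divisible by $x^n$. Taking Taylor coefficients, we get $\kappa(J(v,\cdot),\chi)=\chi(v)$ for all $v\in V_n$.

The form $\la\psi(\chi)\psi(\chi')\ra_n$ also depends only on the restrictions to $V_n$. By \eqref{eq.bra} it satisfies
\[
\la\psi(J(v,\cdot))\psi(\chi)\ra_n=\la\psi^*(v)\psi(\chi)\ra_n=\chi(v)\qquad(v\in V_n).
\]
Since $J$ is non-degenerate on $V_n$, this form equals $\kappa$. This proves the fourth formula of (1). The second follows from \eqref{eq.bra} and \eqref{eq.kappaJ}, and the third from the anticommutation relation.

Finally, apply \eqref{eq.push} to the third formula with $\chi=\chi_{\mathbf c,w_0}$, and substitute $w\mapsto1/w$. The only pole inside the new contour is $w_0$, so
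\begin{equation}\label{eq.last}
\la\psi(\chi_{\mathbf c,w_0})\psi^*(\zeta)\ra_n=\frac{\Theta(w_0)\mathbf c\wedge R(\zeta)}{1-w_0\omega(\zeta)} .
\end{equation}
For $\mathbf c=G(\xi)$ and $w_0=\omega(\xi)$, this is the first formula of (1), by \eqref{eq.bra}.
\end{proof}

\subsection{The limit of the kernel}\label{sec.limit}

\begin{proof}[Proof of Proposition~\ref{prop.kernel} (3) for even $n$]
Since $u^2=\omega\varrho$, formula \eqref{eq.R} and Lemma~\ref{lem.szego} give, locally uniformly on $\D$,
\begin{equation}\label{eq.Rlimit}
u^{-n}R=\frac{\sqrt{2\gamma_m}}{1-x}\binom{\varrho^{-1}g_{m-1}}{g_m}\longrightarrow\Lambda_0(\xi)\,\mathbf r(\xi),\qquad\mathbf r(\xi)=\binom{1+2\xi-\xi^2}{\xi^2+2\xi-1}.
\end{equation}
Here $\Lambda_0$ is a holomorphic function. We have $\mathbf r(\xi)\wedge\mathbf r(\zeta)=4(\zeta-\xi)(1+\xi\zeta)$. Put
\[
\Lambda(\xi)=\frac{2(1-a^2\xi^2)}{\sqrt{1-a^4}}\,\Lambda_0(\xi),\qquad\widetilde\Lambda(\xi)=\frac{1-a^2}{1-a^2\xi^2}\,\Lambda(-\xi).
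\]
Substitute \eqref{eq.Rlimit} and \eqref{eq.omega} into \eqref{eq.K}. For $\zeta\ne\pm\xi$, the limits of $\widehat K_{11}$, $\widehat K_{12}$ and $\widehat K_{22}$ are
\[
\Lambda(\xi)\Lambda(\zeta)k(\xi,\zeta),\qquad\Lambda(\xi)\widetilde\Lambda(\zeta)\frac{1-\xi\zeta}{\xi-\zeta},\qquad\widetilde\Lambda(\xi)\widetilde\Lambda(\zeta)k(\xi,\zeta).
\]
These are the stated limits, since $k(\xi,1/\zeta)=1/k(\xi,\zeta)$ and $k(1/\xi,1/\zeta)=k(\xi,\zeta)$. By the maximum principle, the convergence of $\widehat K_{12}-(\xi-\zeta)^{-1}$ extends across $\zeta=\pm\xi$. Comparing residues at $\zeta=\xi$ gives $\Lambda\widetilde\Lambda(1-\xi^2)=1$.
\end{proof}

\subsection{Odd order}\label{sec.odd}

\begin{proof}[Proof of Proposition~\ref{prop.kernel} for $n=2m+1$]
By \eqref{eq.oddeven} and Wick's formula, with all brackets on the right taken at order $2m$,
\begin{equation}\label{eq.rank2}
\la AA'\ra_n=\la AA'\ra+\frac{\la\psi(\Sigma)A\ra\la A'\psi^*(v_{2m})\ra-\la\psi(\Sigma)A'\ra\la A\psi^*(v_{2m})\ra}{\la\psi(\Sigma)\psi^*(v_{2m})\ra}.
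\end{equation}
We describe the two additional fields.

By Lemma~\ref{lem.gf} (2), the brackets with $\psi^*(v_{2m})$ on the right are those of $x(\xi)^{-2m}\psi^*(\xi)$, evaluated at $\xi=a$.

The function $\Sigma=(1+y)/(1-\omega)$ equals $\chi_{\mathbf c,1}$ with $\mathbf c=(0,-\sqrt2)^{\intercal}$. By \eqref{eq.kappa} and \eqref{eq.last}, the brackets with $\psi(\Sigma)$ on the left are those of $\psi^*(\xi)$, with $\omega(\xi)$ replaced by $1$ and $R(\xi)$ replaced by $\Theta(1)\mathbf c$. This vector is a non-zero multiple of $(p_{m-1}(1),p_m(1))^{\intercal}$. By Lemma~\ref{lem.szego}, its direction tends to that of $\mathbf r(1)=(2,2)^{\intercal}$.

Inserting these descriptions in \eqref{eq.rank2} defines kernels that satisfy (1). We check (2). The correction in \eqref{eq.rank2} has no pole on the diagonal. In a variable belonging to $\psi$, it raises the order of the pole at $a$ from at most $2m$ to at most $2m+1$. In a variable belonging to $\psi^*$, the kernel is divisible by $x^{2m}$. The coefficient of $x^{2m}$ is a multiple of a Pfaffian of order four with two equal rows, so it vanishes.

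For (3), first normalize by powers $u^{\pm2m}$. Rescaling the two additional fields does not change \eqref{eq.rank2}. After rescaling, their brackets converge to those of the points $z=1$ and $z=a$ for the kernel $k$, and the denominator has a non-zero limit. So the limiting kernels are those of even order, with $k(z,z')$ replaced by
\[
\frac{k(1,z)k(z',a)-k(1,z')k(z,a)+k(1,a)k(z,z')}{k(1,a)}=u(z)u(z')\,k(z,z').
\]
Here we used Schur's identity, $k(1,z)=-1$ and $k(z,a)=-u(z)$. Since $u(1/\zeta)=1/u(\zeta)$, the extra factors disappear when we normalize by $u^{\pm n}$ instead. The convergence extends across $\xi=a$ and $\zeta=a$ by the maximum principle.
\end{proof}

\section{Moments of the height function}\label{sec.moments}

Let $f_b(Y)=\int_{-1}^Y\phi_b$. Then
\[
S_b:=\h(d_b;\phi_b)=\sum_{i\ge0}f_b\Bigl(\frac{i+d_b-n+\frac12}{n}\Bigr)\,\eta_{d_b,d_b+i}.
\]
Passing to subsequences and relabeling, we may assume that $d_1\le\dots\le d_M$. In Section~\ref{sec.integral} we write the centered moments of the $S_b$ as contour integrals, and in Section~\ref{sec.contours} we find their limit. Sections~\ref{sec.pfmain} and \ref{sec.pfmean} complete the proofs of the theorems.

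\subsection{A contour integral for the moments}\label{sec.integral}

Let $\mathcal Y_d$ be the operator, on functions holomorphic between two standard contours, that multiplies $x^dW_i$ by $(i+d-n+\frac12)/n$ for each $i\in\mathbb Z$.

Form the skew-symmetric matrix indexed by $\xi_1,\zeta_1,\dots,\xi_M,\zeta_M$ that has, for $b\ne c$, the entries
\[
K_{11}(\xi_b,\xi_c),\qquad K_{12}(\xi_b,\zeta_c),\qquad K_{22}(\zeta_b,\zeta_c)
\]
in the positions given by their arguments, and has zero in each position $(\xi_b,\zeta_b)$. Let $\Pi$ be its Pfaffian.

\begin{lemma}\label{lem.moments}
With $f_b(\mathcal Y_{d_b})$ acting on the variable $\xi_b$,
\begin{equation}\label{eq.moments}
\E\prod_{b=1}^M(S_b-\E S_b)=\oint\!\cdots\!\oint\Bigl[\prod_{b=1}^Mf_b(\mathcal Y_{d_b})\,\Pi\Bigr]_{\zeta_b=\xi_b}d\xi_1\cdots d\xi_M ,
\end{equation}
where the contours are standard and $|\omega(\xi_1)|>\dots>|\omega(\xi_M)|$.
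\end{lemma}

\begin{proof}
For $i_1,\dots,i_M\in\mathbb Z$, define $\Pi(i_1,\dots,i_M)$ as follows. For each $b$, expand $\Pi$ in $\xi_b$ near the $b$th contour and extract the coefficient of $x^{d_b}W_{i_b}$. Then integrate in $\zeta_b$ against $x^{d_b}W_{i_b}$ over the same contour. The right side of \eqref{eq.moments} is the absolutely convergent sum
\[
\sum_{i_1,\dots,i_M\in\mathbb Z}\Pi(i_1,\dots,i_M)\prod_bf_b\Bigl(\frac{i_b+d_b-n+\frac12}n\Bigr).
\]

Fix $b$, and suppose that $i_c\ge0$ for all $c>b$. Carry out the operations for all $c\neq b$. We claim that each entry in the row of $\xi_b$ is then holomorphic inside the $b$th contour and divisible by $x^{d_b}$. By Proposition~\ref{prop.kernel} (2), all these entries are even divisible by $x^n$, except those coming from $K_{12}(\xi_b,\zeta_c)$ with $c>b$. Such an entry equals $x^{d_c}W_{i_c}$ plus a multiple of $x^n$, and $d_c\ge d_b$. This proves the claim.

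If some index is negative, apply the claim to the last one. It shows that $\Pi(i_1,\dots,i_M)=0$.

If all indices are non-negative, the claim, Lemma~\ref{lem.gf} (1) and Proposition~\ref{prop.kernel} (1) identify the entries with the brackets of the fields $\psi^*_{d_b,d_b+i_b}$ and $\psi_{d_b,d_b+i_b}$. In Wick's formula, centering removes exactly the terms in which two fields with the same $b$ are paired. So Lemma~\ref{lem.wick} gives
\[
\Pi(i_1,\dots,i_M)=\E\prod_b\bigl(\eta_{d_b,d_b+i_b}-\E\,\eta_{d_b,d_b+i_b}\bigr).\qedhere
\]
\end{proof}

We next compute $\mathcal Y_d$. Let $\iota$ be the reflection $(\iota g)(\xi)=g(-\xi)$. By \eqref{eq.split}, the operator $W_i\mapsto iW_i$ is
\[
\frac{2\omega}{\partial\omega}\,\partial+\vartheta\,(1-\iota),\qquad\vartheta=\frac{y-2\omega\,\partial y/\partial\omega}{y(\xi)-y(-\xi)},
\]
where $\vartheta$ is holomorphic on $\D\setminus\{0\}$. We also have
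\[
\frac{2\omega}{\partial\omega}\frac{\partial u}{u}=1+\frac{\xi+\xi^{-1}}{2\sqrt2},\qquad\frac{2\omega}{\partial\omega}\frac{\partial x}{x}=1-\frac{\xi-\xi^{-1}}2 .
\]
It follows that
\begin{equation}\label{eq.Y}
u^{-n}\mathcal Y_d\,u^n=\mathsf y_{d/n}+\frac1n\Bigl(\frac{2\omega}{\partial\omega}\,\partial+\vartheta+\frac12\Bigr)-\frac1n\,\vartheta\,E_d\,\iota ,
\end{equation}
where
\[
\mathsf y_\delta(\xi)=\frac{(1+\sqrt2\delta)\xi+(1-\sqrt2\delta)\xi^{-1}}{2\sqrt2},\qquad E_d(\xi)=\frac{u(-\xi)^n\,x(\xi)^d}{u(\xi)^n\,x(-\xi)^d}.
\]
The same identities give
\begin{equation}\label{eq.logE}
\frac1n\,\frac{\partial E_d}{E_d}=-\frac{\partial\omega}{\omega}\,\mathsf y_{d/n}.
\end{equation}

Call a sequence of operators \textit{tame} if they are polynomials of bounded degree in $n^{-1}\partial$ whose coefficients are holomorphic and locally uniformly bounded on $\D\setminus\{0,\pm a\}$. Tame operators are closed under products and under conjugation by $\iota$. By \eqref{eq.logE}, they are also closed under conjugation by $E_d$. Since $(E_d\,\iota)^2=1$, formula \eqref{eq.Y} gives, for every polynomial $f$,
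\begin{equation}\label{eq.fY}
u^{-n}f(\mathcal Y_d)\,u^n=\mathcal D_0+\frac1n\,E_d\,\mathcal D_1\,\iota .
\end{equation}
Here $\mathcal D_0$ and $\mathcal D_1$ are tame, and the coefficient of order zero in $\mathcal D_0$ is $f(\mathsf y_{d/n})+O(1/n)$.

\subsection{The choice of contours}\label{sec.contours}

The factor $E_d$ in \eqref{eq.fY} can be exponentially large, so we move to contours on which it is bounded. We have
\[
\log|E_d|=(n-d)\alpha_1-(n+d)\alpha_2,
\]
where
\[
\alpha_1=\log\left|\frac{\xi+a}{\xi-a}\right|=\operatorname{artanh}\frac{2a\Re\xi}{a^2+|\xi|^2},\qquad
\alpha_2=\log\left|\frac{1+a\xi}{1-a\xi}\right|=\operatorname{artanh}\frac{2a\Re\xi}{1+a^2|\xi|^2}.
\]
The quotient $Q=\alpha_1/\alpha_2$ extends to an even, real-analytic function on $\overline\D\setminus\{\pm a\}$.

\begin{lemma}\label{lem.curves}
For $0<\delta<1/\sqrt2$, the set $C_\delta=\{Q=\frac{1+\delta}{1-\delta}\}$ is a smooth Jordan curve in $\D$. It is invariant under $\xi\mapsto-\xi$ and surrounds $0$ and $\pm a$. The curves are nested, move inward as $\delta$ increases, and form a smooth family. On compact ranges of the parameter, $\operatorname{dist}(C_\delta,C_{\delta'})\ge c\,|\delta-\delta'|$ for some $c>0$.
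\end{lemma}

\begin{proof}
We have $Q=1$ on the unit circle, $Q>1$ inside, and $Q\to\infty$ at $\pm a$. On the imaginary axis,
\[
Q(\ii r)=\frac{1+a^2r^2}{a^2+r^2}.
\]
So $Q(0)=a^{-2}$, which is the value of $\frac{1+\delta}{1-\delta}$ at $\delta=1/\sqrt2$.

We claim that $Q$ has no critical point with value in $[1,a^{-2})$. On the imaginary axis this follows from the formula above. Off that axis, a critical point with value $\frac{1+\delta}{1-\delta}$ would be a critical point of the harmonic function $(1-\delta)\alpha_1-(1+\delta)\alpha_2$. By \eqref{eq.logE}, which holds for all real $d/n=\delta$, it would be a zero of $\xi\,\mathsf y_\delta(\xi)$. But both zeros are purely imaginary.

Therefore, for $1<L<a^{-2}$, the gradient flow of $Q$ identifies $\{1\le Q\le L\}$ with the product of the unit circle and an interval. All the assertions follow.
\end{proof}

Let $\Pi_\infty$ be the Pfaffian $\Pi$ with the kernels replaced by the limits in Proposition~\ref{prop.kernel} (3).

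\begin{lemma}\label{lem.limit}
With integration over circles $1>|\xi_1|>\dots>|\xi_M|>a$,
\[
\lim_{n\to\infty}\E\prod_{b=1}^M(S_b-\E S_b)=\oint\!\cdots\!\oint\prod_{b=1}^Mf_b(\mathsf y_{\delta_b}(\xi_b))\;\Pi_\infty\big|_{\zeta_b=\xi_b}\,d\xi_1\cdots d\xi_M .
\]
\end{lemma}

\begin{proof}
In \eqref{eq.moments}, replace the kernels by the $\widehat K$ and the operators by \eqref{eq.fY}. This does not change the integrand. Its only poles are at $\xi_b\in\{0,\pm a\}$ and $\xi_b=\pm\xi_c$. Start with standard contours close to the unit circle. Beginning with the innermost, move the $b$th contour to $C_{(d_b+b)/n}$. No pole is crossed, because the curves are symmetric and nested.

The new contours stay in a compact subset of $\D\setminus\{0,\pm a\}$. Their mutual distances are at least $c/n$. On the $b$th contour,
\[
|E_{d_b}|=\exp\bigl(b(\alpha_1+\alpha_2)\bigr)=O(1).
\]

Expand the Pfaffian, and choose one of the two terms of \eqref{eq.fY} for each $b$. Call $b$ \textit{reflected} if the second term is chosen. Each term of the Pfaffian joins the indices $1,\dots,M$ into cycles of length at least two, and the integral factors over these cycles. Consider one cycle, with $\nu$ reflected indices.
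\begin{itemize}
\item[Case 1:] $\nu=0$. No factor $E_d$ occurs, so we may move the contours to fixed nested circles. There the kernels converge together with their derivatives. In the limit, each $\mathcal D_0$ acts as multiplication by $f_b(\mathsf y_{\delta_b})$.

\item[Case 2:] $\nu=1$. Keep the contour of the reflected index. Move the others, preserving their order, to curves $C_\delta$ at a fixed positive distance from it and from each other. The integrand is then $O(1/n)$.

\item[Case 3:] $\nu\ge2$. Keep all the contours. By Proposition~\ref{prop.kernel}, each kernel is a locally bounded holomorphic function, plus possibly $(\xi-\zeta)^{-1}$. After any bounded number of applications of $n^{-1}\partial$, the kernel joining $b$ and $c$ is therefore $O(|\xi_b\pm\xi_c|^{-1})$, since this distance is at least $c/n$. Bound one kernel of the cycle by $O(n)$, and integrate the remaining ones successively along the resulting path. Each contributes $O(\log n)$. So the cycle contributes $O(n^{1-\nu}\log^Mn)$, which tends to $0$.
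\end{itemize}
Thus only the terms without reflected indices survive, and their sum is the stated integral.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main} and Corollary~\ref{cor.2d}}\label{sec.pfmain}

It remains to show that the limiting moments are Gaussian. This is a form of the boson--fermion correspondence, and it takes the place of the Cauchy determinant computation in \cite{Ken}.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Suppose first that we keep the entries in the positions $(\xi_b,\zeta_b)$, and restrict the limiting matrix to the indices $b$ in a set $A$. Schur's identity, applied to the points $\xi_b$ and $1/\zeta_b$, evaluates its Pfaffian as
\[
\prod_{b\in A}\sigma_b\prod_{\substack{b<c\\ b,c\in A}}(1+g_{bc}),
\]
where
\[
\sigma_b=\frac{\Lambda(\xi_b)}{\Lambda(\zeta_b)}\,\frac{1-\xi_b\zeta_b}{(1-\zeta_b^2)(\xi_b-\zeta_b)},\qquad
1+g_{bc}=\frac{k(\xi_b,\xi_c)\,k(\zeta_b,\zeta_c)}{k(\xi_b,\zeta_c)\,k(\zeta_b,\xi_c)} .
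\]
Removing these entries by inclusion--exclusion gives
\[
\Pi_\infty=\prod_{b=1}^M\sigma_b\;\sum_\Gamma\prod_{\{b,c\}\in\Gamma}g_{bc},
\]
where $\Gamma$ runs over the graphs on $\{1,\dots,M\}$ without isolated vertices.

Put $\zeta_b=\xi_b-\epsilon$ and let $\epsilon\to0$. Then $\sigma_b\sim1/\epsilon$ and $g_{bc}=\epsilon^2(C(\xi_b,\xi_c)+o(1))$, where
\[
C(\xi,\zeta)=\partial_\xi\partial_\zeta\log k(\xi,\zeta)=\frac1{(\xi-\zeta)^2}+\frac1{(1-\xi\zeta)^2}.
\]
Each $\Gamma$ has at least $M/2$ edges, with equality exactly for perfect matchings. So only perfect matchings contribute. By Lemma~\ref{lem.limit}, the limiting moments are those of a centered Gaussian vector whose covariances are, for $b<c$,
\begin{equation}\label{eq.covcontour}
\oint\!\!\oint_{|\zeta|<|\xi|<1}f_b(\mathsf y_{\delta_b}(\xi))\,f_c(\mathsf y_{\delta_c}(\zeta))\,C(\xi,\zeta)\,d\xi\,d\zeta .
\end{equation}
Repetitions among the $S_b$ are allowed, so this covers all joint moments. Convergence in distribution follows.

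To identify \eqref{eq.covcontour}, put
\[
\rho_b=\sqrt{\frac{1-\sqrt2\delta_b}{1+\sqrt2\delta_b}},\qquad Y_b(\theta)=\sqrt{\tfrac12-\delta_b^2}\,\cos\theta .
\]
Then $\mathsf y_{\delta_b}(\rho_be^{\ii\theta})=Y_b(\theta)$. By \eqref{eq.xi}, also $\xi(-\delta_b,Y_b(\theta))=\rho_be^{\ii\theta}$ for $0<\theta<\pi$. Write $f_b(Y_b(\theta))=\sum_l\hat f_b(l)e^{\ii l\theta}$, so that $\hat f_b(-l)=\hat f_b(l)$. Expanding $C$ in powers of $\zeta/\xi$ and $\xi\zeta$ shows that \eqref{eq.covcontour} equals
\begin{equation}\label{eq.covfourier}
\sum_{l\ge1}l\,\hat f_b(l)\hat f_c(l)\bigl((\rho_c/\rho_b)^l+(\rho_b\rho_c)^l\bigr).
\end{equation}

On the other hand, since $\rho_c\le\rho_b$,
\[
\mathcal G(\rho_be^{\ii\theta},\rho_ce^{\ii\theta'})=\frac1\pi\sum_{l\ge1}\frac{\sin l\theta\,\sin l\theta'}{l}\bigl((\rho_c/\rho_b)^l+(\rho_b\rho_c)^l\bigr).
\]
Integration by parts along the chord gives $\int\phi_b(Y)\sin l\theta\,dY=\pi l\hat f_b(l)$. So \eqref{eq.cov} is $\pi$ times \eqref{eq.covfourier}, as required.
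\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.2d}]
Theorem~\ref{thm.main} holds along all convergent sequences $d_b/n$. Hence each joint centered moment is bounded uniformly in $n$ when the ratios $d_b/n$ range over a compact subset of $(0,1/\sqrt2)$. Expand a power of the integral and apply dominated convergence in the variables $X$. The limits are the moments of the stated Gaussian variable.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.mean}}\label{sec.pfmean}

\begin{proof}[Proof of Theorem~\ref{thm.mean}]
An unrestricted tiling is a pair of half-tilings with the same dominoes crossing the axis. So Lemma~\ref{lem.wick} (1) holds for $\E^\circ$ if the bracket is defined by the standard scalar product with $\Omega_n$. For this bracket, $\la\psi^*(e_j)\psi(\chi)\ra=\chi(Pe_j)$, where $P$ is the orthogonal projection onto $V_n$.

Therefore $\la\psi^*(\xi)\psi(\chi)\ra$ is the unique function that is congruent to $\chi$ modulo $x^n$ and lies in the span of the first $n$ Taylor coefficients, at $\zeta=a$, of
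\[
\sum_{j\ge0}W_j(\xi)W_j(\zeta)=\frac{(1+a\xi)(1+a\zeta)}{(1-a^2)(1-\xi\zeta)} .
\]
This span consists of the functions $(1+a\xi)(1-a\xi)^{-n}p(\xi)$, where $p$ is a polynomial of degree less than $n$. It follows that the second formula of Proposition~\ref{prop.kernel} (1) holds for unrestricted tilings with the kernel
\[
K^\circ_{12}(\xi,\zeta)=\frac{u(\xi)^n(1+a\xi)}{u(\zeta)^n(1+a\zeta)}\,\frac1{\xi-\zeta}.
\]

The difference $K_{12}-K_{12}^\circ$ is holomorphic in $\xi$ and divisible by $x(\xi)^n$. With $f(Y)=\int_{-1}^Y\phi$, summing over the rows as in Lemma~\ref{lem.moments} gives
\[
\E\,\h(d;\phi)-\E^\circ\,\h(d;\phi)=\oint\Bigl[f(\mathcal Y_d)\bigl(K_{12}-K^\circ_{12}\bigr)\Bigr]_{\zeta=\xi}d\xi .
\]
By Proposition~\ref{prop.kernel}, the function $u(\xi)^{-n}u(\zeta)^n(K_{12}-K_{12}^\circ)$ is holomorphic on $\D^2$ and converges locally uniformly. Move the contour to $C_{d/n}$, where $|E_d|=1$, and apply \eqref{eq.fY}. The reflected term is $O(1/n)$, and the remaining term converges to
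\begin{equation}\label{eq.meanlimit}
\oint_{C_\delta}f(\mathsf y_\delta(\xi))\left(\frac{\partial\Lambda}{\Lambda}-\frac{\xi}{1-\xi^2}-\frac a{1+a\xi}\right)d\xi .
\end{equation}
This proves the theorem.
\end{proof}

In contrast with the covariance, the limit \eqref{eq.meanlimit} involves the measure $\mu$, through the function $\Lambda$.

\section{Open problems}\label{sec.open}

Formula \eqref{eq.K} is exact, and it remains valid on the axis. However, the curves $C_\delta$ approach the unit circle as $\delta\to0$, and there Lemma~\ref{lem.szego} gives no information. Uniform estimates for the polynomials $p_j$ on $[0,1]$ should give the following statement, as well as the local statistics along the axis. We have not proved it.

\begin{conjecture}
Theorem~\ref{thm.main} remains true when some of the $d_b$ are $0$. In particular, the limiting variance of $\h(0;\phi)$ is exactly twice the one for unrestricted tilings.
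\end{conjecture}

The method of images also suggests an answer for the other reflective symmetry class of the Aztec diamond.

\begin{conjecture}
For a uniformly random tiling that is symmetric about both diagonals, $\sqrt\pi\,(\h-\E\h)$ converges to the Gaussian free field on a quarter of the arctic disc, in the complex structure \eqref{eq.xi}. The boundary condition is Dirichlet on the arc and Neumann on both radii.
\end{conjecture}

Finally, symmetric domino tilings are a weighted version of diagonally symmetric alternating sign matrices. The limit shape of uniformly random alternating sign matrices was recently found by Bufetov and Obukhov \cite{BO}. It would be interesting to prove an analogue of Theorem~\ref{thm.main} for uniformly random diagonally or off-diagonally symmetric alternating sign matrices, where Wick's formula is no longer available.

\end{document}
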